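\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FH}{\mathcal{F}(H^1)}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\allowdisplaybreaks

\title{Uniqueness of multi-solitons for the focusing\\ Logarithmic Non-Linear Schr\"odinger Equation}
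\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-Gaussons of the focusing logarithmic Schr\"odinger equation were constructed by Ferriere, who showed that they are unique among solutions converging exponentially fast to a given sum of Gaussons. We prove uniqueness under the $L^2$ rate $o(t^{-1}(\ln t)^{-\kappa})$, for solutions which have finite variance or converge in the energy space. The exponent $\kappa$ is explicit, and vanishes when the Gaussons have the same amplitude. In that case, convergence in $\FH$ implies uniqueness \emph{without any assumption on the rate}. We also show that multi-gaussians converge in $H^1\cap\FH$, as Ferriere conjectured, and that his Gaussian rate for multi-Gaussons is optimal.
\end{abstract}

\section{Introduction}

\subsection{Setting}

This article deals with the large time behaviour of solutions to
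\begin{equation}\label{nls}
 i\,\partial_t u+\frac12\Delta u+\lambda u\ln|u|^2=0,\qquad x\in\R^d,\quad d\ge1,\quad \lambda>0,
\end{equation}
a model due to Bia{\l}ynicki-Birula and Mycielski \cite{BM}. Its ground state is the \emph{Gausson}
\[
 G(x)\coloneqq\exp\Bigl(\frac d2-\lambda|x|^2\Bigr),
\]
which is orbitally stable \cite{Ca,Ar}. Ferriere \cite{Fe} constructed solutions which behave, as $t\to+\infty$, like a sum of Gaussons with distinct velocities. Our main question is whether this behaviour determines the solution.

\subsection{The Logarithmic Non-Linear Schr\"odinger Equation}

Set $f(z)\coloneqq z\ln|z|^2$ and $F(z)\coloneqq|z|^2(\ln|z|^2-1)$, and write $\|\cdot\|$ for the $L^2(\R^d)$ norm. The energy space, the mass and the energy are
\[
 W\coloneqq\{v\in H^1:\ |v|^2\ln|v|^2\in L^1\},\qquad M(v)\coloneqq\|v\|^2,\qquad E(v)\coloneqq\frac12\|\nabla v\|^2-\lambda\int F(v).
\]
The space $\FH$ has the norm $\|\jx v\|$, where $\jx=(1+|x|^2)^{1/2}$, and $H^1\cap\FH\subset W$.

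\begin{theorem}[Cazenave and Haraux \cite{CH}]\label{th:CH}
Every initial datum in $W$ gives rise to a unique solution $u\in\mathcal C_b(\R,W)$ of \eqref{nls}. Its mass and energy are conserved. Any two solutions satisfy
\begin{equation}\label{lip}
 \|u_1(t)-u_2(t)\|\le e^{2\lambda|t-s|}\,\|u_1(s)-u_2(s)\|,\qquad s,t\in\R.
\end{equation}
\end{theorem}

The word \emph{solution} will always refer to this class. A solution has \emph{finite variance} if $u(t)\in\FH$ for some $t$; this then holds for all $t$ (see Appendix \ref{app:energy}).

Gaussian data remain Gaussian \cite{BM}. We fix $N\ge2$ \emph{Gaussian solutions}
\[
 B_k(t,x)=b_k(t)\exp\Bigl[iv_k\cdot x-\frac12(x-\xi_k(t))^\top A_k(t)(x-\xi_k(t))\Bigr],\qquad \xi_k(t)\coloneqq x_k+tv_k,
\]
where $b_k\ne0$ and $A_k$ is complex symmetric with $\Re A_k$ positive definite. We always assume that
\[
 v_*\coloneqq\min_{j\ne k}|v_j-v_k|>0 .
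\]
The eigenvalues of $\Re A_k(t)$ stay in a compact subset of $(0,\infty)$, see \cite{Fe}; we call $2\sigma_k$ their infimum. Since $B_k$ is bounded in $H^1$ and has constant mass, $b_k$ and $A_k$ are bounded, and $|B_k|\le Ce^{-\sigma_k|x-\xi_k|^2}$. The case $A_k=2\lambda I_d$, in which $\sigma_k=\lambda$, is that of the travelling Gaussons
\[
 G_k(t,x)\coloneqq\exp\Bigl[\omega_k+i\Bigl(\theta_k+2\lambda\omega_kt+v_k\cdot x-\frac{|v_k|^2}2t\Bigr)\Bigr]G(x-\xi_k(t)),\qquad \GG\coloneqq\sum_kG_k,
\]
with $\omega_k,\theta_k\in\R$. With $m_*\coloneqq M(G)$, one computes
\begin{equation}\label{mk}
 m_k\coloneqq M(G_k)=e^{2\omega_k}m_*,\qquad E(G_k)=\Bigl(\lambda-2\lambda\omega_k+\frac{|v_k|^2}2\Bigr)m_k .
\end{equation}

\begin{theorem}[Ferriere \cite{Fe}]\label{th:Fe}
Let $\sigma_-\coloneqq\min_k\sigma_k$. There are a solution $U$ and a time $T$ such that
\[
 \Bigl\|U(t)-\sum_kB_k(t)\Bigr\|\le e^{-\sigma_-v_*^2(t-T)^2/4},\qquad t\ge T.
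\]
If all the $B_k$ are Gaussons, this bound holds in $H^1\cap\FH$. Every solution $u\ne U$ satisfies $\|u(t)-\sum_k B_k(t)\|\ge c\,e^{-2\lambda t}$ for some $c>0$ and all large $t$.
\end{theorem}

The solution $U$ is called the \emph{multi-gaussian}, or the \emph{multi-Gausson} when $B_k=G_k$. Bensaid \cite{Be} recently extended the construction of multi-solitons, in $H^1$, to equations with an additional subcritical term. To our knowledge, the last assertion of Theorem \ref{th:Fe}, which comes from \eqref{lip}, is the only uniqueness result available for multi-solitons of \eqref{nls}.

Finally, for real $g\in W$, we define the deficit
\[
 \cD(g)\coloneqq E(g)-\lambda M(g)\Bigl(1-\ln\frac{M(g)}{m_*}\Bigr)=\frac12\|\nabla g\|^2-\lambda\int g^2\ln\frac{m_*g^2}{\|g\|^2}.
\]
The logarithmic Sobolev inequality \cite[Theorem 8.14]{LL} says that $\cD\ge0$. We will use its quantitative form, due to Dolbeault, Esteban, Figalli, Frank and Loss.

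\begin{theorem}[{\cite[Corollary 1.2]{DEFFL}}]\label{th:DEFFL}
There is $C>0$ such that every real, compactly supported $g\in H^1$ satisfies
\[
 \inf_{c\in\R,\ b\in\R^d}\|g-c\,G(\cdot-b)\|^2\le C\,\cD(g).
\]
\end{theorem}

In \cite{DEFFL} this is stated for the measure $e^{-\pi|x|^2}\dd x$. For $\lambda=\pi/2$, our version is that statement applied to $g\,e^{\pi|x|^2/2}$. Other values of $\lambda$ follow by dilation.

\subsection{Main results}

\subsubsection{Uniqueness of multi-Gaussons}

Martel \cite{Ma} proved that the multi-solitons of the subcritical and critical generalized Korteweg-de Vries equations are unique in the energy space. For Schr\"odinger equations with a power nonlinearity, the known results require a rate of convergence. C\^ote and Friederich \cite{CF} assume an $H^1$ error $O(t^{-n})$ with $n$ large. For the $L^2$-critical equation in dimensions $1$ and $2$, Cao, Su and Zhang \cite{CSZ} lower this to $O(t^{-2-\varepsilon})$ in $H^1$, or to $O(t^{-1/2-\varepsilon})$ in $H^1\cap\FH$ if no velocity vanishes. They assume that the frequencies are close or that the relative velocities are large.

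These proofs expand the energy to second order around the solitons, whereas the energy of \eqref{nls} is not of class $\mathcal C^2$. Nevertheless, the following holds in every dimension and for all distinct velocities.

\begin{theorem}[Uniqueness of multi-Gaussons]\label{th:uniq}
Set
\[
 \kappa\coloneqq\lambda\max_{j\ne k}\frac{|\omega_j-\omega_k|^2}{|v_j-v_k|^2}.
\]
Let $u$ be a solution of \eqref{nls} which either has finite variance or satisfies $E(u)\le\sum_kE(G_k)$. If
\begin{equation}\label{hyp}
 \lim_{t\to+\infty}(\ln t)^\kappa\,\bigl\|\min(\jx,t)\,\bigl(u(t)-\GG(t)\bigr)\bigr\|=0,
\end{equation}
then $u$ is the multi-Gausson $U$.
\end{theorem}

We say that $w(t)\to0$ \emph{in the energy space} if $\|w(t)\|_{H^1}+\int|w(t)|^2\bigl|\ln|w(t)|\bigr|\to0$. When this holds for $w=u-\GG$, we have $E(u)=\sum_kE(G_k)$ (Lemma \ref{lem:energy}). Bounding the weight in \eqref{hyp} by $t$ or by $\jx$, we obtain the following.

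\begin{cor}\label{cor:uniq}
A solution $u$ is equal to $U$ in each of the following cases.
\begin{enumerate}
 \item[(i)] $\|u(t)-\GG(t)\|=o\bigl(t^{-1}(\ln t)^{-\kappa}\bigr)$, and either $u$ has finite variance or $u-\GG\to0$ in the energy space.
 \item[(ii)] $\|u(t)-\GG(t)\|_{\FH}=o\bigl((\ln t)^{-\kappa}\bigr)$.
 \item[(iii)] $\omega_1=\dots=\omega_N$ and $\|u(t)-\GG(t)\|_{\FH}\to0$.
\end{enumerate}
\end{cor}

Thus, for equal amplitudes, the multi-Gausson is unconditionally unique in the topology in which it was constructed in \cite{Fe}.

\begin{rem}
Two questions remain open. We do not prove uniqueness under the sole assumption of convergence in the energy space. We also do not know whether the factor $(\ln t)^\kappa$ can be removed for unequal amplitudes. In our proof, it comes from the exchange of mass between Gaussons with different frequencies.
\end{rem}

\subsubsection{Convergence of multi-gaussians}

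It was conjectured in \cite{Fe} that general multi-gaussians also converge in $H^1\cap\FH$. The energy method used there does not apply, because Gaussian solutions are in general not critical points of an action. We prove the conjecture, with a rate which takes each width into account.

\begin{theorem}[Convergence of multi-gaussians]\label{th:exist}
Set
\[
 \gamma\coloneqq\min_{j\ne k}\frac{|v_j-v_k|^2}{(\sigma_j^{-1/2}+\sigma_k^{-1/2})^2}\ \ge\ \frac{\sigma_-v_*^2}4 .
\]
The multi-gaussian $U$ has finite variance, and there is $C>0$ such that, for all large $t$,
\[
 \Bigl\|U(t)-\sum_kB_k(t)\Bigr\|_{H^1\cap\FH}\le e^{-\gamma t^2+Ct}.
\]
\end{theorem}

For $T\ge C/\gamma$ and $t\ge T$, the right-hand side is at most $e^{-\gamma(t-T)^2}$, so this contains the bounds of Theorem \ref{th:Fe}. For Gaussons, $\gamma=\lambda v_*^2/4$, and no solution does better.

\begin{prop}[Optimality of the rate]\label{prop:lower}
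There is $C>0$ such that every solution $u$ satisfies, for all large $t$,
\[
 \sup_{|s-t|\le1}\|u(s)-\GG(s)\|\ge e^{-\lambda v_*^2t^2/4-Ct}.
\]
\end{prop}

\subsection{Scheme of the proof and outline}

Theorem \ref{th:exist} is proved in Section \ref{sec:exist} by the backward construction of \cite{Me,Ma,MM06,Fe}. The new step is the gradient estimate. Instead of using the energy, we estimate $(\nabla-a)u$, where $\nabla-a$ annihilates $B_k$ near its centre. This is done by applying the $L^2$ estimate of \cite{CH} to $u(\cdot+he_j)$ and $e^{ha^j}u$.

For Theorem \ref{th:uniq}, we show that \eqref{hyp} improves itself to a superexponential rate, after which \eqref{lip} applies. Upgrading the rate is also the strategy of \cite{CSZ}, where a virial argument is used as well to identify the energy. In Section \ref{sec:action} we study a localized action $\cH$ in the spirit of \cite{MMT}. Its velocity field is close to $x/t$, as in the pseudo-conformal law \cite{GV}; a weight which is affine in $x/t$ between the solitons was used for the wave equation in \cite{MM16}. The argument has three steps.
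\begin{itemize}
 \item The coercivity of $\cH$ comes from Theorem \ref{th:DEFFL}, with no linearization. Moreover, a mass $\mu$ lying away from the Gaussons contributes at least about $\lambda\mu\ln(1/\mu)$ to $\cH$.
 \item This logarithm absorbs the error terms in $\cH'$, so that $t^2(\ln t)^\kappa\cH$ is almost nondecreasing.
 \item Up to small errors, $\cH$ is the time derivative of a combination of local centres of mass. Hence \eqref{hyp} forces $t^2(\ln t)^\kappa\cH$ to vanish at infinity.
\end{itemize}
This controls the modulus of $u$ near each Gausson. The phases are recovered in Section \ref{sec:rigid}. The value of the energy is found in Appendix \ref{app:energy}, and Proposition \ref{prop:lower} is proved in Appendix \ref{app:lower}.

\subsection*{Notation}

Integrals are over $\R^d$, and sums over $k$ run from $1$ to $N$, unless stated otherwise. The constants $c,C>0$ may depend on the parameters and on the solution under study, but not on $t$ or $n$. The symbols $o$ and $O$ refer to $t\to+\infty$. By Sobolev embedding, $f(v)\in L^2_{\mathrm{loc}}$ for $v\in H^1$. We fix $\zeta\in\mathcal C_c^\infty(\R^d,[0,1])$ such that $\zeta=1$ for $|x|\le1$, $\zeta=0$ for $|x|\ge2$, and $\sqrt{1-\zeta^2}$ is smooth.

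\section{Uniform estimates for multi-gaussians}\label{sec:exist}

\subsection{Approximate solutions and convergence}

Let $\varrho_k\coloneqq\sqrt{\gamma/\sigma_k}$. By definition of $\gamma$, the open balls $\{|x-tv_k|<\varrho_kt\}$ are disjoint. Take a smooth $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For a constant $\ell\ge1$ chosen below and for large $t$, set
\[
 \eta_k\coloneqq\eta\Bigl(\frac{|x-tv_k|-\varrho_kt}{\ell}\Bigr),\qquad \tilde B\coloneqq\sum_k\eta_kB_k .
\]
We call the sets $\{\varrho_kt-\ell\le|x-tv_k|\le\varrho_kt\}$ the \emph{shells}. In this section, $\cE(t)$ stands for any function of the form $e^{-\gamma t^2+Ct}$. Since $\sigma_k\varrho_k^2=\gamma$, the $L^2$ norms of $\jx B_k$ and $\nabla B_k$ on $\{|x-tv_k|\ge\varrho_kt-\ell\}$ are at most $\cE(t)$. In particular,
\begin{equation}\label{trunc}
 \Bigl\|\tilde B-\sum_kB_k\Bigr\|_{H^1\cap\FH}\le\cE(t).
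\end{equation}
For large integers $n$, let $u_n$ be the solution with $u_n(n)=\tilde B(n)$, and let $w_n\coloneqq u_n-\tilde B$.

\begin{prop}[Uniform estimates]\label{prop:unif}
For a suitable $\ell$, there is $T_0$ such that $\|w_n(t)\|_{H^1\cap\FH}\le\cE(t)$ whenever $T_0\le t\le n$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:exist}]
The sequence $u_n(T_0)$ is bounded in $H^1\cap\FH$. A subsequence therefore converges in $L^2$ to an element of $H^1\cap\FH$. Let $u$ be the solution taking this value at $T_0$. By \eqref{lip}, $u_n(t)\to u(t)$ in $L^2$ for every $t$ along the subsequence. Weak lower semicontinuity and \eqref{trunc} give the required bound for $u$. Finally, $\|u(t)-U(t)\|=o(e^{-2\lambda t})$, so $u=U$ by \eqref{lip}.
\end{proof}

\subsection{Proof of the uniform estimates}

Write $\mathcal P(z)\coloneqq i\partial_tz+\frac12\Delta z+\lambda f(z)$. We need the estimate of \cite{CH} with a weight and a source term.

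\begin{lem}\label{lem:L2}
Let $z_1,z_2\in\mathcal C([t,T],H^1)$ be such that $\mathcal P(z_1),\mathcal P(z_2)\in L^\infty([t,T],L^2)$. Set $z\coloneqq z_1-z_2$ and $g\coloneqq\mathcal P(z_1)-\mathcal P(z_2)$. For any bounded Lipschitz function $\vartheta(x)\ge0$,
\[
 \|\vartheta z(t)\|\le\|\vartheta z(T)\|+\int_t^T\bigl(2\lambda\|\vartheta z\|+\|\nabla\vartheta\|_{L^\infty}\|\nabla z\|+\|\vartheta g\|\bigr)\dd s .
\]
\end{lem}

\begin{proof}
If $\vartheta$ has compact support, then
\[
 \frac12\ddt\|\vartheta z\|^2=\int\vartheta\nabla\vartheta\cdot\Im(\bar z\nabla z)-\lambda\Im\int\vartheta^2\bigl(f(z_1)-f(z_2)\bigr)\bar z+\Im\int\vartheta^2g\bar z .
\]
The result follows from the inequality $|\Im((f(z_1)-f(z_2))\bar z)|\le2|z|^2$ of \cite[Lemme 1.1.1]{CH}. In general, use the weights $\vartheta\,\zeta(\cdot/R)$ and let $R\to\infty$.
\end{proof}

We also use the following form of Gronwall's lemma. For bounded $Y\ge0$ on $[T_0,n]$,
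\begin{equation}\label{gron}
 Y(t)\le\cE(n)+\int_t^n\bigl((C+\gamma s)Y(s)+\cE(s)\bigr)\dd s\ \text{ on }[T_0,n]\quad\Longrightarrow\quad Y(t)\le\cE(t).
\end{equation}
Indeed, the amplification factor from $s$ to $t$ is $e^{C(s-t)+\gamma(s^2-t^2)/2}$. Moreover, the supremum and the integral of $e^{-\gamma s^2/2+Cs}$ over $s\ge t$ are at most $e^{-\gamma t^2/2+C't}$.

\begin{proof}[Proof of Proposition \ref{prop:unif}]
\emph{The $L^2$ estimate.} The terms of $\tilde B$ have disjoint supports, so
\[
 \mathcal P(\tilde B)=\sum_k\Bigl[\Bigl(i\partial_t\eta_k+\frac12\Delta\eta_k+\lambda\eta_k\ln\eta_k^2\Bigr)B_k+\nabla\eta_k\cdot\nabla B_k\Bigr].
\]
This is supported in the shells, hence $\|\jx\mathcal P(\tilde B)\|\le\cE(t)$. Lemma \ref{lem:L2} with $\vartheta=1$ and \eqref{gron} give $\|w_n\|\le\cE(t)$.

\smallskip
\emph{The gradient estimate.} Define the complex vector fields
\[
 a_k\coloneqq\frac{\nabla B_k}{B_k}=iv_k-A_k(t)(x-\xi_k),\qquad a=(a^1,\dots,a^d)\coloneqq\sum_k\eta_ka_k .
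\]
We have $|a|\le Ct$ and $\sum_j\|\nabla a^j\|_{L^\infty}\le C_*(1+t/\ell)$, where $C_*$ does not depend on $\ell$. We now fix $\ell\ge1$ such that $C_*/\ell\le\gamma$. Set
\[
 R^j\coloneqq i\partial_ta^j+\frac12\Delta a^j+a\cdot\nabla a^j+2\lambda\Re a^j .
\]
Dividing the equation $\mathcal P(B_k)=0$ by $B_k$ and differentiating in $x_j$ shows that $R^j=0$ in the region where $\eta_k=1$. Hence $R^j$ is supported in the shells, where $|R^j|\le Ct^2$. Since $u_n=w_n+\tilde B$, the first step gives $\|R^ju_n\|\le\cE(t)$.

Let $Z\coloneqq\nabla u_n-au_n$. For $h>0$, a direct computation gives
\[
 \mathcal P\bigl(e^{ha^j}u_n\bigr)=h\,e^{ha^j}\Bigl[R^ju_n+\nabla a^j\cdot Z+\frac h2(\nabla a^j\cdot\nabla a^j)\,u_n\Bigr].
\]
Apply Lemma \ref{lem:L2} with $\vartheta=1$ to the exact solution $u_n(t,x+he_j)$ and to $e^{ha^j}u_n$. Divide by $h$ and let $h\to0$. The difference quotient tends to $Z^j$ in $L^2$, with a bound which is uniform on $[T_0,n]$. Therefore $Y\coloneqq\sum_j\|Z^j\|$ satisfies
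\[
 Y(t)\le Y(n)+\int_t^n\bigl((2\lambda+C_*+\gamma s)Y(s)+\cE(s)\bigr)\dd s .
\]
The field $\tilde Z\coloneqq\nabla\tilde B-a\tilde B=\sum_k(\nabla\eta_k+\eta_k(1-\eta_k)a_k)B_k$ is supported in the shells, so $\|\tilde Z\|\le\cE(t)$. As $Z(n)=\tilde Z(n)$, \eqref{gron} yields $Y\le\cE(t)$. Since $\nabla w_n=Z-\tilde Z+aw_n$, we get $\|\nabla w_n\|\le\cE(t)$.

\smallskip
\emph{The weighted estimate.} Apply Lemma \ref{lem:L2} to $u_n$ and $\tilde B$ with $\vartheta=\min(\jx,R)$. By the previous step and \eqref{gron}, $\|\vartheta w_n\|\le\cE(t)$ uniformly in $R$. Let $R\to\infty$.
\end{proof}

\section{Decay of the localized action}\label{sec:action}

Let $u$ be as in Theorem \ref{th:uniq}, and set
\[
 w\coloneqq u-\GG,\qquad \rho\coloneqq|u|^2,\qquad p\coloneqq\Im(\bar u\nabla u).
\]
By \eqref{hyp}, $\|w(t)\|\to0$, so $M(u)=\sum_km_k$. The next lemma is proved in Appendix \ref{app:energy}.

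\begin{lem}\label{lem:energy}
Let $u$ be a solution. If $u-\GG\to0$ in the energy space, or if $u$ has finite variance and satisfies \eqref{hyp}, then $E(u)=\sum_kE(G_k)$.
\end{lem}

Thus, in both cases of Theorem \ref{th:uniq},
\begin{equation}\label{Eineq}
 E(u)\le\sum_kE(G_k).
\end{equation}
We will use the local conservation laws in the following form.

\begin{lem}\label{lem:local}
Let $\psi(t,x)$ and $V(t,x)$ be a smooth real function and vector field, bounded together with their derivatives, locally uniformly in $t$. For every solution,
\begin{align}
 \ddt\int\psi\rho&=\int(\partial_t\psi\,\rho+\nabla\psi\cdot p),\label{mass}\\
 \ddt\int V\cdot p&=\int\partial_tV\cdot p+\sum_{j,l}\int\partial_jV_l\Re(\partial_ju\,\partial_l\bar u)-\int\Bigl(\lambda\dv V+\frac14\Delta\dv V\Bigr)\rho .\label{mom}
\end{align}
\end{lem}

\begin{proof}
For compactly supported weights, mollify the equation in $x$, compute, and pass to the limit using $u\in H^1$ and $f(u)\in L^2_{\mathrm{loc}}$. The nonlinearity does not contribute to \eqref{mass}. Its contribution to \eqref{mom} is
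\[
 -\lambda\int\bigl(2V\cdot\Re(\overline{f(u)}\nabla u)+\rho\ln\rho\,\dv V\bigr)=-\lambda\int\rho\dv V,
\]
because $2\Re(\overline{f(u)}\nabla u)=\nabla F(u)$. The general case follows by truncation with $\zeta(\cdot/R)$.
\end{proof}

\subsection{The localized action}

From now on $t$ is large, and
\[
 y\coloneqq\frac xt,\qquad r\coloneqq t^{-1/4},\qquad \tau\coloneqq e^{-\lambda(rt)^2}=e^{-\lambda t^{3/2}},\qquad h\coloneqq t^2(\ln t)^\kappa .
\]
Fix $0<\alpha\le v_*/36$ such that $4\alpha\le|v_k|$ whenever $v_k\ne0$. We localize at two scales:
\[
 \psi_k\coloneqq\zeta\Bigl(\frac{y-v_k}\alpha\Bigr),\qquad \chi_k\coloneqq\zeta\Bigl(\frac{y-v_k}r\Bigr),\qquad \chi_0\coloneqq\Bigl(1-\sum_k\chi_k^2\Bigr)^{1/2}.
\]
The balls $\{|y-v_k|\le2r\}$ are called the \emph{cores}. On the $k$-th core $\psi_k=1$, and outside the cores $\chi_0=1$.

Let $q$ be a smooth radial function equal to $|y|^2/2$ for $|y|\le2$, whose radial profile satisfies $0\le q''\le1$, and $q''=0$ on $[3,\infty)$. Then $\nabla q$ is bounded, $0\le\nabla^2q\le I_d$, and $\nabla^2q(y)y$ has compact support. With $L\coloneqq1+2\alpha+\max_k|v_k|$, put
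\[
 \phi(y)\coloneqq L^2q(y/L),\qquad \Theta\coloneqq\phi-y\cdot\nabla\phi+\frac12|\nabla\phi|^2 .
\]
For $|y|\le2L$ we have $\nabla\phi=y$ and $\Theta=0$. Moreover, $\nabla\Theta=\nabla^2\phi\,(\nabla\phi-y)$ has compact support.

Next, let $\beta\coloneqq\frac65\sqrt{\kappa/\lambda}$. The function
\[
 y\longmapsto\max\Bigl\{\min_j\omega_j,\ \max_k\bigl(\omega_k-\beta(|y-v_k|-3\alpha)_+\bigr)\Bigr\}
\]
is $\beta$-Lipschitz and constant outside a compact set. It equals $\omega_k$ for $|y-v_k|\le3\alpha$, since $|v_j-v_k|-6\alpha\ge\frac56|v_j-v_k|$ for $j\ne k$. Mollifying it at scale $\alpha$, we get a smooth function $\omega(y)$ with $|\nabla\omega|\le\beta$, which is constant outside a compact set and equals $\omega_k$ for $|y-v_k|\le2\alpha$.

Our weights are
\[
 V(t,x)\coloneqq\nabla\phi(y)-r\sum_k\psi_k\,(\nabla q)\Bigl(\frac{y-v_k}r\Bigr),\qquad \Omega(t,x)\coloneqq2\lambda\omega(y)+\Theta(y).
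\]
They are uniformly bounded, and on the $k$-th core $V=v_k$ and $\Omega=2\lambda\omega_k$. With $D\coloneqq\nabla-iV$, the \emph{localized action} is
\begin{align}
 \cH(t)&\coloneqq\frac12\|Du\|^2-\lambda\int F(u)+\int\Omega\rho-\lambda\sum_km_k\notag\\
 &\phantom{:}=E(u)-\int V\cdot p+\int\Bigl(\frac{|V|^2}2+\Omega\Bigr)\rho-\lambda\sum_km_k .\label{H2}
\end{align}
To measure the size of the error, we set $u_k\coloneqq\chi_ku$ for $0\le k\le N$, and
\begin{gather*}
 \mu\coloneqq\|u_0\|^2,\qquad K\coloneqq\|Du_0\|^2,\qquad \cD_k\coloneqq\cD(|u_k|)\quad(k\ge1),\\
 \cN\coloneqq\sum_k\cD_k+K+\mu\ln\frac1\mu,\qquad \cN^*(t)\coloneqq\sup_{s\ge t}\cN(s).
\end{gather*}
Since $u$ is bounded in $W$, $\cN^*$ is finite. Since $\|w\|\to0$, we have $\mu\to0$. Therefore
\begin{equation}\label{far}
 \int_{\text{outside the cores}}(\rho+|p|)\le C\bigl(\mu+\sqrt{\mu K}\bigr)=o(1)\,\cN .
\end{equation}

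The goal of this section is to prove the following three propositions.

\begin{prop}[Almost-coercivity]\label{prop:coer}
For large $t$, uniformly in $\varepsilon\in(0,\frac12]$,
\[
 \cH\ge\frac12\sum_k\cD_k+\frac{1-\varepsilon}2K+\lambda\mu\ln\frac{\varepsilon^{d/2}}\mu-C\bigl(\mu+t^{-2}\cN^*+\tau\bigr).
\]
\end{prop}

\begin{prop}[Almost-monotonicity]\label{prop:mono}
For large $t$, we have $|t\cH'|\le C\cN$ and
\[
 t\cH'\ge-\Bigl(1+\frac\kappa{2\ln t}+Cr\Bigr)K-(3\lambda\ln t+C)\mu .
\]
\end{prop}

\begin{prop}[Averaged bound]\label{prop:avg}
As $t\to+\infty$,
\[
 \frac1t\int_t^{2t}\cH(s)\dd s\le o\Bigl(\frac1{h(t)}\Bigr)+o(1)\,\cN^*(t).
\]
\end{prop}

We first deduce from them that $\cN$ decays faster than any exponential.

\begin{cor}\label{cor:decay}
For large $t$, we have $\cN^*\le C\tau$.
\end{cor}

\begin{proof}
\emph{Step 1: a first rate.} Take $\varepsilon=\frac12$ in Proposition \ref{prop:coer}. As $\mu\to0$, there is $C_1>0$ such that
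\begin{equation}\label{coer0}
 \cN\le C_1\cH+C(t^{-2}\cN^*+\tau).
\end{equation}
From $|t\cH'|\le C\cN$ and \eqref{coer0}, we get for some $C_2>0$
\[
 \cH(t)\le\frac1t\int_t^{2t}(\cH+C\cN)\dd s\le\frac{C_2}t\int_t^{2t}\cH\dd s+C\bigl(t^{-2}\cN^*(t)+\tau(t)\bigr).
\]
By Proposition \ref{prop:avg} and \eqref{coer0}, both $\cH(t)$ and $\cN(t)$ are bounded above by $o(1/h(t))+o(1)\cN^*(t)$. Taking the supremum over later times and absorbing the last term, we obtain
\begin{equation}\label{first}
 h\,\cN^*\to0,\qquad \limsup_{t\to+\infty}h\,\cH\le0 .
\end{equation}

\emph{Step 2: improvement.} By \eqref{first}, $\mu\le t^{-2}$ for large $t$. We now take $\varepsilon=\varepsilon(t)\coloneqq t^{-1/(4d)}\ge r$, so that $\ln(\varepsilon^{d/2}/\mu)\ge\frac{15}8\ln t$. Proposition \ref{prop:coer} gives
\[
 \Bigl(2+\frac\kappa{\ln t}\Bigr)\cH\ge\Bigl(1+\frac\kappa{2\ln t}\Bigr)(1-\varepsilon)K+\Bigl(\frac{15}4\lambda\ln t-C\Bigr)\mu-C(t^{-2}\cN^*+\tau).
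\]
Add the lower bound of Proposition \ref{prop:mono}. The leading terms in $K$ cancel, and the coefficient of $\mu$ is $\frac34\lambda\ln t-C\ge0$. Since $th'/h=2+\kappa/\ln t$, we find
\[
 (h\cH)'\ge-\frac Ct\,h\,(\varepsilon\cN^*+\tau).
\]
Let $Y(t)\coloneqq\sup_{s\ge t}h(s)\cN^*(s)$, which is finite by \eqref{first}. We integrate on $[t,\infty)$, using \eqref{first} and $\int_t^\infty\varepsilon(s)s^{-1}\dd s=4d\,\varepsilon(t)$. Together with \eqref{coer0}, this gives
\[
 h(t)\cN(t)\le C\varepsilon(t)Y(t)+Ch(t)\tau(t).
\]
For large $t$, the right-hand side is nonincreasing and $h$ is increasing. So the same bound holds for $h(t)\cN^*(t)$, and then for $Y(t)$. As $\varepsilon(t)\to0$, we conclude that $Y\le Ch\tau$.
\end{proof}

\subsection{Localized quantities and the averaged bound}

We introduce the local masses, momenta and centres of mass
\[
 M_k\coloneqq\int\psi_k\rho,\qquad P_k\coloneqq\int\psi_kp,\qquad X_k\coloneqq\int(x-\xi_k)\psi_k\rho .
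\]

\begin{lem}\label{lem:loc}
For $1\le k\le N$:
\begin{enumerate}
 \item[(a)] $|M_k-m_k|\le o(t/h)\sqrt{\cN^*}$;
 \item[(b)] $|P_k'|\le C\cN/t$ and $P_k\to m_kv_k$;
 \item[(c)] $X_k'=P_k-M_kv_k+o(1)\cN$ and $X_k\to0$. If $v_k\ne0$, then $X_k=o(t/h)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{hyp}, $\|w\|_{L^2(|y|\ge\alpha)}=o(t/h)$. The derivatives of $\psi_k$ are $O(1/t)$ and are supported in the annulus $\Gamma_k\coloneqq\{\alpha\le|y-v_k|\le2\alpha\}$. This annulus does not meet the cores and, by the choice of $\alpha$, lies in $\{|y|\ge\alpha\}$. On $\Gamma_k$ we have $|\GG|\le e^{-ct^2}$, so $\|u\|_{L^2(\Gamma_k)}=o(t/h)$. Also $\|u\|_{H^1(\Gamma_k)}^2\le C(K+\mu)\le C\cN$.

Hence \eqref{mass} gives $|M_k'|\le o(1/h)\sqrt\cN$. Since $M_k\to m_k$, (a) follows by integration.

The first claim of (b) follows from \eqref{mom} with the fields $\psi_ke_j$. For the second, write $u=\GG+w$ in $P_k$. The terms containing $w$ tend to $0$, because $w\to0$ in $L^2$ and $w$ is bounded in $H^1$ (integrate by parts in $\int\psi_k\bar\GG\nabla w$).

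The formula for $X_k'$ follows from \eqref{mass} and \eqref{far}, since $|x-\xi_k|\le Ct$ on the support of $\psi_k$. Expanding $\rho=|\GG+w|^2$ and using that $G$ is even, we get
\[
 |X_k|\le Ce^{-ct^2}+C\|\psi_kw\|+\int|x-\xi_k|\,\psi_k|w|^2 .
\]
If $v_k\ne0$, the support of $\psi_k$ lies in $\{|y|\ge\alpha\}$, so this is $o(t/h)+t\,o(t/h)^2=o(t/h)$. If $v_k=0$, then $|x-\xi_k|\le C\min(\jx,t)$ on that support, and $X_k\to0$ by \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
The functions
\[
 V-\sum_kv_k\psi_k\qquad\text{and}\qquad\frac{|V|^2}2+\Omega-\sum_k\Bigl(\frac{|v_k|^2}2+2\lambda\omega_k\Bigr)\psi_k
\]
are bounded and vanish on the cores. By \eqref{H2} and \eqref{far},
\[
 \cH=E(u)+\sum_k\Bigl[-v_k\cdot P_k+\Bigl(\frac{|v_k|^2}2+2\lambda\omega_k\Bigr)M_k-\lambda m_k\Bigr]+o(1)\cN .
\]
Using Lemma \ref{lem:loc}(c) and \eqref{mk}, we rewrite this as
\[
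 \cH=E(u)-\sum_kE(G_k)-\ddt\sum_kv_k\cdot X_k+\sum_k\Bigl(2\lambda\omega_k-\frac{|v_k|^2}2\Bigr)(M_k-m_k)+o(1)\cN .
\]
Now average over $[t,2t]$. The difference of the energies is nonpositive by \eqref{Eineq}. The time derivative contributes $o(1/h)$, because $v_k\cdot X_k=o(t/h)$ for every $k$. By Lemma \ref{lem:loc}(a) and $t^2\le h$, the masses contribute at most $o(t/h)\sqrt{\cN^*}\le o(1/h)+o(1)\cN^*$.
\end{proof}

\subsection{Almost-coercivity of the action}

\begin{proof}[Proof of Proposition \ref{prop:coer}]
Since $\sum_{k=0}^N\chi_k^2=1$, we have the exact decomposition
\[
 \cH=\sum_{k=0}^N\Bigl[\frac12\|Du_k\|^2-\lambda\int F(u_k)+\int\Omega|u_k|^2\Bigr]-\lambda\sum_km_k-\int\mathcal W\rho,
\]
where
\[
 \mathcal W\coloneqq\sum_{k=0}^N\Bigl(\frac12|\nabla\chi_k|^2-\lambda\chi_k^2\ln\chi_k^2\Bigr).
\]
We will use the diamagnetic inequality $|Du_k|\ge|\nabla|u_k||$.

\smallskip
\emph{The terms $k\ge1$.} Let $\mu_k\coloneqq\|u_k\|^2$. On the support of $u_k$ we have $\Omega=2\lambda\omega_k$. Thus the $k$-th bracket, minus $\lambda m_k$, is at least
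\[
 E(|u_k|)+2\lambda\omega_k\mu_k-\lambda m_k=\cD_k+\lambda\Bigl(\mu_k-m_k-\mu_k\ln\frac{\mu_k}{m_k}\Bigr)\ge\cD_k-\frac\lambda{m_k}(\mu_k-m_k)^2 .
\]
Moreover $M_k-\mu_k=\int\psi_k|u_0|^2\in[0,\mu]$. By Lemma \ref{lem:loc}(a), $(\mu_k-m_k)^2\le C(\mu+t^{-2}\cN^*)$.

\smallskip
\emph{The term $k=0$.} The inequality $\cD\ge0$, applied to $\varepsilon^{d/4}|u_0|(\sqrt\varepsilon\,\cdot)$, gives
\[
 \lambda\int|u_0|^2\ln|u_0|^2\le\frac\varepsilon2K+\lambda\mu\ln\frac{\mu}{m_*\varepsilon^{d/2}} .
\]
Since $\Omega$ is bounded, the bracket is at least $\frac{1-\varepsilon}2K+\lambda\mu\ln(\varepsilon^{d/2}/\mu)-C\mu$.

\smallskip
\emph{The localization error.} For $k\ge1$ we have $\||u_k|-|G_k|\|\to0$. Hence the infimum of Theorem \ref{th:DEFFL} for $g=|u_k|$ tends to $0$. It is attained at some $(c_k(t),z_k(t))$, and
\begin{equation}\label{approx}
 \bigl\||u_k|-c_kG(\cdot-z_k)\bigr\|^2\le C\cD_k,\qquad c_k\to e^{\omega_k},\qquad z_k-\xi_k\to0 .
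\end{equation}
By the decay of $G$, it follows that $\int_{|y-v_k|\ge r}|u_k|^2\le C(\cD_k+\tau)$. The function $\mathcal W$ is supported in the annuli $\{r\le|y-v_k|\le2r\}$. On the $k$-th one $\rho=|u_k|^2+|u_0|^2$, so
\[
 \int_{\operatorname{supp}\mathcal W}\rho\le\mu+C\sum_k\cD_k+C\tau .
\]
For $s\in[0,1]$ and $\delta\in(0,1)$, we have
\[
 -s\ln s-(1-s)\ln(1-s)\le s-s\ln s\le\delta+s\ln(1/\delta).
\]
With $s=\chi_0^2$, this yields $\mathcal W\le C(rt)^{-2}+\lambda\delta+\lambda\chi_0^2\ln(1/\delta)$. Choosing for $\delta$ a small constant, we get for large $t$
\[
 \int\mathcal W\rho\le\frac12\sum_k\cD_k+C(\mu+\tau).
\]
The three estimates together prove the proposition.
\end{proof}

\subsection{Almost-monotonicity of the action}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Let $J\coloneqq\Im(\bar uDu)=p-V\rho$. Then
\[
 \Re(\partial_ju\,\partial_l\bar u)=\Re(D_ju\,\overline{D_lu})+V_jJ_l+V_lJ_j+V_jV_l\rho .
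\]
Differentiating \eqref{H2} by means of Lemma \ref{lem:local} and of the conservation of energy, we obtain
\begin{multline}\label{Hprime}
 \cH'=-\sum_{j,l}\int\partial_jV_l\Re(D_ju\,\overline{D_lu})+\int\bigl(\nabla\Omega-\partial_tV-(V\cdot\nabla)V\bigr)\cdot J\\
 +\int\Bigl(\partial_t\Omega+V\cdot\nabla\Omega+\lambda\dv V+\frac14\Delta\dv V\Bigr)\rho .
\end{multline}
All the coefficients vanish on the cores, so $u$ may be replaced by $u_0$. We estimate them in turn.
\begin{itemize}
 \item We have
 \[
  t\nabla V=\nabla^2\phi(y)-\sum_k\psi_k\,(\nabla^2q)\Bigl(\frac{y-v_k}r\Bigr)+O(r).
 \]
 This matrix is bounded. Because $\nabla^2\phi\le I_d$ and $\nabla^2q\ge0$, its symmetric part is at most $(1+Cr)I_d$.

 \item Write $V(t,x)=\mathcal V(t,y)$. Then
 \[
  t\bigl(\partial_tV+(V\cdot\nabla)V\bigr)=t\partial_t\mathcal V+\bigl((\mathcal V-y)\cdot\nabla_y\bigr)\mathcal V .
 \]
 Since $\nabla q$ and $\nabla^2q(y)y$ are bounded, $t\partial_t\mathcal V=O(r)$. For $|y|\le2L$, the second term is $O(r)$, because $\mathcal V-y=O(r)$. For $|y|\ge2L$, we have $\mathcal V=\nabla\phi$, and this term equals $\nabla\Theta(y)$. In both regions,
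 \[
  t\bigl(\nabla\Omega-\partial_tV-(V\cdot\nabla)V\bigr)=2\lambda\nabla\omega(y)+O(r).
 \]

 \item The coefficient of $\rho$ in \eqref{Hprime} is $O(1/t)$. Indeed, $\nabla\omega$ and $\nabla\Theta$ have compact support, and $\Delta\dv V=O(t^{-3}r^{-2})$.
\end{itemize}
Consequently $|t\cH'|\le C(K+\mu)\le C\cN$, and
\[
 t\cH'\ge-(1+Cr)K-2\lambda\beta\sqrt{\mu K}-C\mu .
\]
Finally, $\lambda\beta^2/3=\frac{12}{25}\kappa\le\kappa/2$, so
\[
 2\lambda\beta\sqrt{\mu K}\le3\lambda\mu\ln t+\frac{\lambda\beta^2}{3\ln t}K\le3\lambda\mu\ln t+\frac\kappa{2\ln t}K .\qedhere
\]
\end{proof}

\section{Rigidity property}\label{sec:rigid}

Corollary \ref{cor:decay} and \eqref{approx} show that each $|u_k|$ is very close to a Gausson. It remains to identify its amplitude and its centre, and then the phase of $u_k$.

\begin{lem}\label{lem:modulus}
For $1\le k\le N$ and large $t$, we have $\bigl\||u_k|-|G_k|\bigr\|\le Ct\sqrt\tau$.
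\end{lem}

\begin{proof}
By Lemma \ref{lem:loc} and Corollary \ref{cor:decay}, integrating from $+\infty$, we get successively
\[
 M_k-m_k=O(\sqrt\tau),\qquad P_k-m_kv_k=O(\tau),\qquad X_k'=O(\sqrt\tau),\qquad X_k=O(\sqrt\tau).
\]
Since $\psi_k\rho=|u_k|^2+\psi_k|u_0|^2$ and $\mu\le C\tau$, it follows that
\[
 \int|u_k|^2=m_k+O(\sqrt\tau),\qquad\int(x-\xi_k)|u_k|^2=O(\sqrt\tau).
\]
By \eqref{approx}, $|u_k|$ is within $O(\sqrt\tau)$ of $c_kG(\cdot-z_k)$ in $L^2$. Also $|x-\xi_k|\le Ct$ on the $k$-th core, and $\int|x-\xi_k|\,G(x-z_k)^2\dd x=O(\tau)$ when the integral is taken outside this core. Therefore
\[
 c_k^2m_*=m_k+O(\sqrt\tau),\qquad c_k^2m_*(z_k-\xi_k)=O(t\sqrt\tau).
\]
So $c_k-e^{\omega_k}$ and $z_k-\xi_k$ are $O(t\sqrt\tau)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
Both $u$ and $G_k$ solve \eqref{nls}, and $G_k$ is a Schwartz function. Hence
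\[
 \ddt\int u\,\overline{G_k}=i\lambda\int\bigl(\ln|u|^2-\ln|G_k|^2\bigr)\,u\,\overline{G_k}.
\]
The elementary inequality $\sqrt{ab}\,|\ln a-\ln b|\le|a-b|$, valid for $a,b>0$, gives
\[
 \Bigl|\ddt\int u\,\overline{G_k}\Bigr|\le2\lambda\int\bigl||u|-|G_k|\bigr|\sqrt{|u|\,|G_k|}.
\]
The right-hand side involves only the moduli. On $\{|y-v_k|\le r\}$ we have $u=u_k$, so this region contributes $O(t\sqrt\tau)$ by Lemma \ref{lem:modulus}. By H\"older's inequality, the complement contributes at most $C\|G_k\|_{L^2(|y-v_k|\ge r)}^{1/2}\le C\tau^{1/4}$.

Since $\int u\,\overline{G_k}\to m_k$, we deduce that $\int u\,\overline{G_k}=m_k+O(\tau^{1/4})$. Recall that $M(u)=\sum_km_k$, and that $\|\GG\|^2=\sum_km_k+O(e^{-ct^2})$. Therefore
\[
 \|w(t)\|^2=M(u)-2\sum_k\Re\int u\,\overline{G_k}+\|\GG\|^2=O\bigl(e^{-\lambda t^{3/2}/4}\bigr).
\]
In particular $\|u(t)-U(t)\|=o(e^{-2\lambda t})$. By \eqref{lip}, $\|u(0)-U(0)\|\le e^{2\lambda t}\|u(t)-U(t)\|\to0$, so $u=U$.
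\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:energy}}\label{app:energy}

We keep the notation $w$, $\rho$, $p$ of Section \ref{sec:action}.

\emph{Convergence in the energy space.} The function $\Lambda(s)\coloneqq s(1+|\ln s|)$ is increasing, $\Lambda(2s)\le4\Lambda(s)$, and $|\nabla F(z)|\le4\Lambda(|z|)$. Hence
\[
 |F(z+z')-F(z)|\le16\,|z'|\bigl(\Lambda(|z|)+\Lambda(|z'|)\bigr).
\]
As $\Lambda(|\GG|)$ is bounded in $L^2$, it follows that $E(u)-E(\GG(t_n))\to0$ along any sequence $t_n\to\infty$ on which $w\to0$ in the energy space. Since the Gaussons separate, $E(\GG(t))\to\sum_kE(G_k)$. This proves the first case. In the second case, it is enough to find one such sequence.

\smallskip
\emph{Finite variance.} By \eqref{mass}, $|\ddt\|\vartheta u\||\le\|\nabla u\|$ for smooth bounded weights $\vartheta(x)$ with $|\nabla\vartheta|\le1$. Letting $\vartheta$ increase to $\jx$, we see that finite variance is propagated, and that $\|\jx u(t)\|\le Ct$ for $t\ge1$. By truncation, \eqref{mom} then holds for $V=x$. We have $\|\nabla G_k\|^2=(|v_k|^2+\lambda d)m_k$, $M(u)=\sum_km_k$ and $\|w\|\to0$, so
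\begin{equation}\label{virial}
 \ddt\int x\cdot p=\|\nabla u\|^2-\lambda d\,M(u)=\sum_km_k|v_k|^2+\|\nabla w\|^2+o(1).
\end{equation}

We now bound $\int x\cdot p$ from above. Take a smooth nondecreasing $g$ with $g(s)=0$ for $s\le0$ and $g(s)=s$ for $s\ge1$. Let $g_n\coloneqq n\,q'(g/n)$, where $q'$ is the derivative of the radial profile of $q$. Each $g_n$ is bounded and nondecreasing, $0\le g_n\le g$, and $g_n\to g$. The first three derivatives of $g_n$ are bounded uniformly in $n$. Set
\[
 V_n\coloneqq g_n(|x|-Lt)\frac x{|x|},\qquad V_\infty\coloneqq g(|x|-Lt)\frac x{|x|}.
\]
Let $\partial_{\mathrm{rad}}$ be the radial derivative. The angular derivatives give a nonnegative term in \eqref{mom}, so
\[
 \ddt\int V_n\cdot p\ge\int g_n'\bigl(|\partial_{\mathrm{rad}}u|^2-L|u|\,|\partial_{\mathrm{rad}}u|\bigr)-C\int_{|x|\ge Lt}\rho\ \ge\ -C\int_{|x|\ge Lt}\rho\ \ge\ -\frac C{t^2}.
\]
Here $C$ is independent of $n$, and the last step uses \eqref{hyp} and $L>\max_k|v_k|$. For fixed $n$, $\int V_n\cdot p\to0$ as $t\to\infty$. Hence $\int V_n\cdot p\le C/t$, and by dominated convergence $\int V_\infty\cdot p\le C/t$.

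The field $x-V_\infty$ is $O(t)$, has bounded gradient, and equals $x$ for $|x|\le Lt$. Write $u=\GG+w$, and use that $w\to0$ in $L^2$ and that $w$ is bounded in $H^1$. This gives $\int(x-V_\infty)\cdot p=t\sum_km_k|v_k|^2+o(t)$. Altogether,
\[
 \int x\cdot p\le t\sum_km_k|v_k|^2+o(t).
\]
Comparing with \eqref{virial}, we obtain $\int_1^t\|\nabla w\|^2\dd s=o(t)$. So $\|w(t_n)\|_{H^1}\to0$ for some sequence $t_n\to\infty$. Furthermore, by \eqref{hyp},
\[
 \int\jx|w|^2\le\|\min(\jx,t)w\|^2+\frac1t\,\|\min(\jx,t)w\|\,\|\jx w\|\longrightarrow0 .
\]
With $\theta\coloneqq1/(d+1)$, the H\"older and Sobolev inequalities show that $w(t_n)\to0$ in $L^{2-\theta}\cap L^{2+\theta}$. Since $s^2|\ln s|\le C(s^{2-\theta}+s^{2+\theta})$, we conclude that $w(t_n)\to0$ in the energy space. \qed

\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}

Here $\gamma=\lambda v_*^2/4$. Let $w\coloneqq u-\GG$ and $S\coloneqq f(\GG)-\sum_kf(G_k)$, so that
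\begin{equation}\label{Seq}
 \lambda S=-\Bigl(i\partial_t+\frac12\Delta\Bigr)w-\lambda\bigl(f(u)-f(\GG)\bigr).
\end{equation}
Relabel the Gaussons so that $|v_1-v_2|=v_*$. For a large constant $L_0$, set
\[
 \xi(s)\coloneqq\frac{v_1+v_2}2\,s+L_0\,\frac{v_1-v_2}{v_*},\qquad Q_t\coloneqq\{(s,x):\ |s-t|\le1,\ |x-\xi(s)|\le1\}.
\]
For $k\ge3$, the parallelogram identity gives $|v_k-\frac{v_1+v_2}2|^2\ge\frac34v_*^2$. Thus, for large $t$, we have on $Q_t$
\[
 |G_2|\ge e^{-\gamma t^2-Ct},\qquad |G_2/G_1|\le e^{-ct},\qquad |G_k/G_2|\le e^{-ct^2}\quad(k\ge3).
\]
With $z_k\coloneqq G_k/G_1$, we can write $S=G_1\bigl[f(1+\sum_{k\ge2}z_k)-\sum_{k\ge2}f(z_k)\bigr]$. Hence
\[
 \Re\frac S{G_2}=\ln\Bigl|\frac{G_1}{G_2}\Bigr|^2+O(1)\ge1\qquad\text{on }Q_t .
\]
Next, $f(u)-f(\GG)=w\ln|\GG|^2+2u\ln(|u|/|\GG|)$, and $\bigl|\ln|\GG|\bigr|\le Ct^2$ on $Q_t$. Treating separately the cases $|u|\le2|\GG|$ and $|u|>2|\GG|$, we get
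\[
 |f(u)-f(\GG)|\le Ct^2|w|+C|w|^2\qquad\text{on }Q_t .
\]

Fix a nonzero smooth $\varphi\ge0$ supported in the unit ball of $\R^{1+d}$. Test \eqref{Seq} against $\varphi(s-t,x-\xi(s))/G_2(s,x)$, and take the real part. This test function and its derivatives up to order two are bounded by $e^{\gamma t^2+Ct}$. With $\delta\coloneqq\sup_{|s-t|\le1}\|w(s)\|$, we obtain
\[
 \lambda\iint\varphi\le e^{\gamma t^2+Ct}\,(\delta+\delta^2).
\]
Therefore $\delta\ge e^{-\gamma t^2-Ct}$ for a larger constant $C$, independent of $u$. \qed

\end{document}
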